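\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Heat conduction on disordered black brane horizons:\\
A lower bound in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermal conductivity $\kappa$ of a static black brane in
Einstein--Maxwell--dilaton theory is determined by a Stokes system on its
horizon. Lower bounds valid for arbitrarily strong disorder are known in one
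and two space dimensions. We treat dimension three. If the boundary metric is
flat and the scalar potential is bounded below by $-\Lambda$, we prove that in
every direction
\[
 \kappa\ \ge\ \Big(\frac{12}{\Lambda}\Big)^{3}\frac{s_0^2}{2\pi T s}.
\]
Here $T$ is the temperature, $s$ is the entropy density, and $s_0$ is the
entropy density of the planar Schwarzschild--anti-de Sitter brane at the same
temperature. No symmetry or smallness of the inhomogeneities is assumed. We
first derive from the null energy condition a strengthened stability inequality
for the horizon. We then prove a sharp estimate for Stokes flow on closed
three-manifolds satisfying this inequality, using a trial velocity built from a
$3/2$-harmonic one-form. The first step also improves the known bound in
dimension two.
\end{abstract}

\section{Introduction}
Black branes without translation symmetry serve as models for strongly coupled
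matter in a lattice or in a disordered environment. Donos and Gauntlett
\cite{DG15} and Banks, Donos and Gauntlett \cite{BDG} showed that the
zero-frequency conductivities of such a brane can be computed from a forced
Stokes system. The system is posed on the horizon, a Riemannian manifold whose
dimension $n$ is the number of space dimensions of the matter. In homogeneous
models, such as those of \cite{AW,DG14}, the conductivities are explicit. These
models suggest that for $n\ge2$ heat is conducted however strong the disorder
is. For a general inhomogeneous brane the horizon metric is not known, and one
needs estimates that follow from the Einstein equations alone.

This problem was taken up by Grozdanov, Lucas and Schalm \cite{GLS}, following
work on electrical transport in \cite{Lucas,GLSS}. For a scalar potential
$V\ge-\Lambda$, which in our convention includes the cosmological constant,
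they proved
\begin{equation}\label{known}
 \kappa\ge\frac{32\pi^3T}{\Lambda s}\quad(n=1),\qquad\quad
 \kappa\ge\frac{8\pi^2T}{\Lambda}\quad(n=2,\ \text{isotropic on large scales}).
\end{equation}
For $n=1$ the Stokes system can be integrated. For $n=2$ the dissipation of a
harmonic flow is an integral of the scalar curvature, which is controlled by the
Einstein equations and the stability of the horizon. For $n\ge3$ the same
computation produces the Ricci tensor, which is not controlled in this way.
Difficulties with inhomogeneous metrics for $n\ge3$ are also discussed, for
electrical transport, in \cite{ILN}. We know of no earlier lower bound for the
thermal conductivity of general inhomogeneous branes with $n\ge 3$.

In this paper we prove such a bound for $n=3$ (Theorem~\ref{main}). Like the
first bound in \eqref{known}, it depends on the disorder only through the entropy
density. The proof consists of two independent results.

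The first result concerns the geometry of the horizon (Theorem~\ref{causal}). We
show that its stability operator keeps a nonnegative principal eigenvalue after
conjugation by $e^{k\cdot x}$, for all $|k|<2\pi T$. The case $k=0$ is the
stability used in \cite{GLS}. In physical terms, the butterfly velocity of the
inhomogeneous brane does not exceed the speed of light. Related bounds on this
velocity are found in \cite{Mezei,QY}. Our proof is a focusing argument, and it
includes a version of the time delay theorem of Gao and Wald \cite{GW}.

The second result is a lower bound for the flux of a Stokes flow on a closed
three-manifold (Theorem~\ref{stokes}). We eliminate the Ricci tensor by applying
the Gauss--Bonnet theorem to level surfaces, a method due to Stern \cite{Stern}.
This method has been used with $p$-harmonic functions, e.g.\ in \cite{AMMO}, and
with spectral curvature bounds in \cite{HKKZ}. For a map $u$ to the circle it
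gives integral estimates with the weight $|\nabla u|$, whereas the dissipation of
a flow $v$ carries the weight $|v|^2$. The two weights agree for
$v=|\nabla u|^{-1/2}\nabla u$, and this field is divergence free precisely when
$u$ is $3/2$-harmonic.

Section~\ref{s_prelim} contains two lemmas from Riemannian geometry.
Section~\ref{s_model} describes the branes and defines their conductivity. The
two results above are proved in sections~\ref{s_causal} and~\ref{s_stokes}. In
section~\ref{s_bounds} we combine them, discuss sharpness, and improve the second
bound in \eqref{known}.

\section{Preliminaries}\label{s_prelim}
We identify vector fields with one-forms through the metric and omit the volume
element in integrals. The rate-of-strain tensor of a vector field $v$ is
$E(v)=\frac12(\nabla v+\nabla v^T)$, and $R$ denotes scalar curvature.

Let $u$ be a smooth function without critical points on an open subset of a
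Riemannian three-manifold. We set
\[
 w=|\nabla u|,\qquad \nu=\nabla u/w,\qquad P=I-\nu\nu^T,\qquad X=P\nabla\log w .
\]
The level surfaces of $u$ have Weingarten map $A=P(\nabla\nu)P$, mean curvature
$H=\tr A$ and Gauss curvature $K$. The Gauss equation reads
\begin{equation}\label{gauss}
 2\Ric(\nu,\nu)=R-2K+H^2-|A|^2 .
\end{equation}

\begin{lem}\label{level}
Let $\psi>0$ be a smooth function of $w$ with $\theta:=w\psi'/\psi>0$. Assume that
$v=\psi(w)\nu$ is divergence free, and put $Y=w(X-H\nu)$. Then
\begin{align}
 |E(v)|^2&=\psi^2\big(|A|^2+H^2+\tfrac12(1+\theta)^2|X|^2\big),\label{strain}\\
 |\nabla w|^2&=w^2\big(|X|^2+\theta^{-2}H^2\big),\qquad Y\cdot\nabla w\ge0,\label{gradw}\\
 \Div Y&=w\big(|A|^2+|X|^2+(\theta^{-1}-1)H^2+\Ric(\nu,\nu)\big).\label{divY}
\end{align}
\end{lem}
\begin{proof}
The symmetry of $\nabla^2u$ gives $\nabla_\nu\nu=X$, so $\nabla\nu=A+X\nu^T$. The
condition $\Div v=0$ reads $H+\theta\,\partial_\nu\log w=0$. Thus
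$\nabla\log w=X-\theta^{-1}H\nu$, which gives \eqref{gradw}, and
\[
 \nabla v=\psi\big(A+X\nu^T+\theta\,\nu X^T-H\nu\nu^T\big).
\]
The tangential block $\psi A$ is the surface strain of a normal motion, cf.\
\cite[Section~3.1]{JOR}. Taking the symmetric part yields \eqref{strain}. By the
Ricci identity,
\[
 \Div(\nabla_\nu\nu-H\nu)=\tr\big((\nabla\nu)^2\big)-H^2+\Ric(\nu,\nu)
 =|A|^2-H^2+\Ric(\nu,\nu).
\]
We multiply by $w$ and add $(X-H\nu)\cdot\nabla w=w(|X|^2+\theta^{-1}H^2)$ to
obtain \eqref{divY}.
\end{proof}

The second lemma will be applied to light rays. Consider a Riemannian manifold of
dimension $n+1$ with metric $\tilde g$, and a function $z>0$ on it such that
\begin{equation}\label{nec}
 \widetilde{\Ric}+n\,z^{-1}\tilde\nabla^2z\ \ge\ 0 .
\end{equation}
Let $S$ be a hypersurface with unit normal $N$ and second fundamental form
$\mathrm{II}=\tilde\nabla N|_{TS}$. Let $F$ be a function on $S$ whose gradient
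$\tau$ satisfies $|\tau|<1$. For either choice of $c=\pm\sqrt{1-|\tau|^2}$ we define
\begin{equation}\label{Theta}
 Q=\nabla_S^2F+c\,\mathrm{II},\qquad
 \Theta=z^2\big(\tr Q+c^{-2}Q(\tau,\tau)\big)-n\,z\,dz(\tau+cN).
\end{equation}
All operations here refer to $\tilde g$. The quantity $\Theta$ measures the
expansion of the rays that cross $S$ in the direction $\tau+cN$. The length of a
path $\gamma$ is denoted by $L(\gamma)$.

\begin{lem}\label{second}
Let $(S_0,F_0)$ and $(S_1,F_1)$ be as above. For paths from $S_0$ to $S_1$ put
\[
 \cI(\gamma)=L(\gamma)+F_0(\text{initial point})-F_1(\text{end point}).
\]
Let $\gamma$ be a nonconstant unit speed geodesic that is critical for $\cI$, so
that $\dot\gamma=\tau_j+c_jN_j$ at its end on $S_j$. Denote by $z_j,\Theta_j$ the
values of $z,\Theta$ there. Then $\gamma$ has $n$ variations through paths from
$S_0$ to $S_1$ whose first and second derivatives $\delta_i,\delta_i^2$ satisfy
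\[
 \sum_{i=1}^n\delta_i^2\cI\le\Theta_0-\Theta_1,\qquad
 |\delta_iL|\le\frac{z_0}{|c_0|}+\frac{z_1}{|c_1|}.
\]
\end{lem}
The proof is a computation, which we give in the Appendix.

\section{Heat transport on a static black brane}\label{s_model}
We use the setting of \cite{BDG,GLS}, in units where $16\pi G$ and the anti-de
Sitter radius equal one.

\subsection{The background}
The theory has the Lagrangian
\[
 \mathbf R-V(\phi)-\tfrac12(\partial\phi)^2-\tfrac14Z(\phi)\mathbf F^2,
 \qquad Z>0,\quad V(0)=-n(n+1),\quad V\ge-\Lambda .
\]
Let $\TT$ be a flat $n$-torus with Euclidean coordinates $x^i$ and volume $|\TT|$.
The periods are arbitrary and do not enter the final estimates. Let
$\Omega=\TT\times[0,\infty)$, with boundary $M$ and interior $\Omega^\circ$. A
\emph{static black brane} is a static, purely electric solution with metric
\[
 -f^2(dx^0)^2+\bar g .
\]
Here $f$ and the Riemannian metric $\bar g$ are smooth on $\Omega$, and $f>0$ on
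$\Omega^\circ$. We put $z=1/f$ and $\tilde g=z^2\bar g$, and we require the
following.
\begin{enumerate}
\item[(B1)] $M$ is a regular horizon of temperature $T>0$. In Gaussian coordinates
at $M$,
\[
 \bar g=dr^2+g_r,\qquad g_r=g+O(r^2),\qquad f=2\pi Tr+O(r^3).
\]
\item[(B2)] The solution is asymptotically anti-de Sitter with flat boundary
metric. On the end of $\Omega$ we have $z\to0$, the functions $(x,z)$ are
coordinates, and in these coordinates $\tilde g_{ab}=\delta_{ab}+o(1)$ and
$\partial\tilde g_{ab}=o(1/z)$, uniformly in $x$.
\end{enumerate}
The disorder is introduced through the boundary sources of the scalar field and
of the electric potential. We place no restriction on their size. The entropy
density is
\begin{equation}\label{entropy}
 s=4\pi|M|/|\TT|,
\end{equation}
where $|M|$ is the volume of $(M,g)$.

We need two consequences of the field equations. The first is that the spacetime
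Ricci tensor is nonnegative on null vectors. The spacetime metric equals
$z^{-2}(-(dx^0)^2+\tilde g)$, so by the conformal transformation law for the Ricci
tensor this is exactly \eqref{nec}. The second is the Hamiltonian constraint. With
$\rho$ the electric flux density through the horizon, it shows that the scalar
curvature of $\bar g$ satisfies
\[
 \bar R\ge\mu-\Lambda\quad\text{on }M,\qquad
 \mu:=\frac12|\nabla\phi|_g^2+\frac{\rho^2}{2Z}.
\]
The mean curvature of $\{r=\text{const}\}$ with respect to $\bar g$ is
$\bar H=qr+O(r^2)$, where $q=-\overline{\Ric}(\partial_r,\partial_r)|_M$. Since $M$
is totally geodesic, the Gauss equation gives
\begin{equation}\label{q}
 2q=R-\bar R\le R+\Lambda-\mu ,
\end{equation}
with $R$ the scalar curvature of $(M,g)$.

\subsection{The Stokes system on the horizon}
Let $\zeta=\zeta_i\,dx^i$ have constant coefficients with $\sum\zeta_i^2=1$. It
represents the applied thermal gradient. The system of \cite[(3.31)--(3.34)]{BDG}
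for a velocity $v$, a pressure $p$ and a closed one-form $e$ on $(M,g)$ is
\begin{equation}\label{system}
\left\{\begin{aligned}
 -2\Div E(v)+d\phi(v)\,d\phi+dp&=4\pi T\zeta+\rho\,e,\\
 \Div v=0,\qquad \Div J&=0,\qquad J:=Ze+\rho v .
\end{aligned}\right.
\end{equation}
The heat current is $4\pi Tv$ and the electric current is $J$. As in \cite{GLS}, we
impose that no net electric current flows, i.e.\ $\int_Mdx^i(J)=0$ for all $i$. The
\emph{thermal conductivity} in the direction $\zeta$ is then
\begin{equation}\label{kappa}
 \kappa(\zeta)=\frac{4\pi}{|\TT|}\int_M\zeta(v).
\end{equation}
If there is no solution, as for a translation invariant brane, then
$\kappa(\zeta)=\infty$. It is shown in \cite{BDG} that the mean currents on the
horizon are those of the boundary theory. We take \eqref{kappa} as the definition
of $\kappa$.

To estimate $\kappa$ we introduce a quantity that makes sense on any closed
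Riemannian manifold $M$ carrying a symmetric tensor field $B\ge0$. For
$0\ne\alpha\in H^1(M;\R)$ we define the \emph{conductance}
\begin{equation}\label{K}
 \cK(\alpha)=\sup_v\frac{\big(\int_M\alpha(v)\big)^2}{a(v)}\in(0,\infty],\qquad
 a(v)=\int_M\big(2|E(v)|^2+B(v,v)\big).
\end{equation}
The supremum is over smooth divergence free $v$ with $\int_M\alpha(v)\neq0$. For
such $v$ this integral does not depend on the representative of $\alpha$. On the
horizon we take
\begin{equation}\label{B}
 B=d\phi\otimes d\phi+Z^{-1}\rho^2g,\qquad\text{so that}\quad 0\le B\le2\mu g .
\end{equation}
The next lemma is the Thomson principle of \cite{Lucas,GLS}.

\begin{lem}\label{thomson}
We have $\kappa(\zeta)\ge16\pi^2T\,\cK([\zeta])/|\TT|$.
\end{lem}
\begin{proof}
The form $e$ is a constant combination of the $dx^i$ plus an exact form. Hence
$\int_Me(J)=0$, that is, $-\int_M\rho\,e(v)=\int_MZ|e|^2$. Testing \eqref{system}
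with $v$ gives
\[
 T|\TT|\,\kappa(\zeta)=\int_M\big(2|E(v)|^2+d\phi(v)^2+Z|e|^2\big).
\]
Testing with any divergence free $v'$ and using the Cauchy--Schwarz inequality
gives
\[
 4\pi T\Big|\int_M\zeta(v')\Big|
 =\Big|\int_M\big(2E(v):E(v')+d\phi(v)\,d\phi(v')-\rho\,e(v')\big)\Big|
 \le\big(T|\TT|\,\kappa(\zeta)\,a(v')\big)^{1/2}.\qedhere
\]
\end{proof}

\section{A causality constraint on the horizon}\label{s_causal}
Given a closed manifold $(M,g)$, a function $\mu$ and a constant $\Lambda$, we call
a class in $H^1(M;\R)$ \emph{admissible} if it contains a smooth closed form
$\beta$ with
\begin{equation}\label{adm}
 R+\Lambda-\mu\ \ge\ 2\Div\beta+2|\beta|^2 .
\end{equation}
In this section we exhibit a ball of admissible classes on the horizon of a static
black brane. The dimension $n$ is arbitrary. Paths are Lipschitz and lie in
$\Omega^\circ$, and lengths refer to $\tilde g$. By (B1) the horizon is at infinite
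distance, so closed bounded subsets of $\{z\ge\eta\}$ are compact for every
$\eta>0$.

We fix numbers $0<t_0<t_1<1$ and a form $\xi=\xi_i\,dx^i$ with constant
coefficients and $\sum\xi_i^2=1$. The norm $|\xi|_{\tilde g}$ is bounded on
$\Omega^\circ$. Normals are chosen to point away from the horizon.

\begin{lem}\label{asym}
(i) There are $\eta,\vartheta>0$ with the following properties. On $\{z\le2\eta\}$
we have $|\xi|_{\tilde g}\le1/t_1$. On $S=\{z=\eta\}$, if $dF=t\xi|_S$ with
$0\le t\le t_0$, then
\[
 |c|\ge c_*:=(1-t_0^2/t_1^2)^{1/2},\qquad \Theta\operatorname{sign}c\ge\vartheta .
\]
(ii) Let $\beta$ be a closed one-form on $M$. On $S_\delta=\{r=\delta\}\cong M$ take
$dF=-\beta/(2\pi T)$ and $c>0$. Then, uniformly on $M$,
\[
 2\pi T\,\Theta\to q-\Div\beta-|\beta|^2\qquad\text{as }\delta\to0,
\]
where the right-hand side is computed with $g$.
\end{lem}
\begin{proof}
(i) The bounds on $\xi$ and $c$ follow from (B2) for small $\eta$. The Christoffel
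symbols on $S$ are $o(1/\eta)$, so $Q=o(1/\eta)$. Moreover $dz(\tau)=0$ and
$dz(N)=-1+o(1)$. Hence $\Theta=\eta\,(nc+o(1))$ uniformly in $x$ and $t$, and it
suffices to fix a small $\eta$.

(ii) Here $N=f\partial_r$, $\tau=f^2\nabla^{g_\delta}F$ and $c=1+O(\delta^2)$. With
$f_r=\partial_rf$ we have
\[
 \mathrm{II}=\tfrac12z\,\partial_rg_r-f_rz^2g_r,\qquad
 z^2\tr\mathrm{II}=z\bar H-nz^2f_r,\qquad -nz\,dz(N)=nz^2f_r .
\]
The singular terms $\pm ncz^2f_r$ in \eqref{Theta} therefore cancel. The tangential
derivatives of $\log z$ are $O(\delta^2)$ by (B1). It follows that
\[
 z^2\tr\nabla_S^2F\to\Delta_gF,\qquad z^2\nabla_S^2F(\tau,\tau)\to0,\qquad
 z\,dz(\tau)\to0 .
\]
Finally $z\bar H\to q/(2\pi T)$ and $z^2\,\mathrm{II}(\tau,\tau)\to-2\pi T|dF|_g^2$.
Adding these limits proves the claim.
\end{proof}

From now on $\eta$ and $S$ are those of Lemma~\ref{asym}. We next show that a path
cannot gain much time by passing through the interior, cf.\ \cite{GW}.

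\begin{lem}\label{delay}
Every path $\gamma$ with both ends on $S$ satisfies $L(\gamma)\ge t_0\int_\gamma\xi$.
\end{lem}
\begin{proof}
Suppose not. For $\eps>0$ let
\[
 t_\eps=\inf\Big\{\frac{L(\gamma)+\eps L(\gamma)^2}{\int_\gamma\xi}\ :\
 \gamma\text{ has both ends on }S,\ \int_\gamma\xi>0\Big\}.
\]
Then $t_\eps<t_0$ for all small $\eps$. We first show that the infimum is attained.
The function $L+\eps L^2$ is superadditive, and $t_1\xi(\dot\gamma)\le|\dot\gamma|$
wherever $z\le2\eta$. Hence a path with quotient less than $t_0$ has an excursion
into $\{z>\eta\}$ whose quotient is no larger. This excursion reaches
$\{z>2\eta\}$, so its length, and with it $\int\xi$, is bounded away from zero. Its
length is also at most $\eps^{-1}t_0\sup|\xi|_{\tilde g}$. The Arzel\`a--Ascoli
theorem now gives a minimizer $\gamma$ contained in $\{z\ge\eta\}$.

The functional $L+\eps L^2-t_\eps\int\xi$ is nonnegative on all paths with ends on
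$S$, and it vanishes at $\gamma$. Since $\xi$ is closed, $\gamma$ is a geodesic. By
strict superadditivity it meets $S$ only at its ends. Put $\ell=L(\gamma)$ and
$t=t_\eps/(1+2\eps\ell)\le t_0$. Then $\gamma$ is critical for $\cI=L-t\int\xi$, and
every variation with ends on $S$ satisfies
\[
 (1+2\eps\ell)\,\delta^2\cI+2\eps(\delta L)^2\ge0 .
\]
Near $\gamma$ the functional $\cI$ has the form in Lemma~\ref{second}, with
$dF_j=t\xi|_S$. As $\gamma$ lies in $\{z\ge\eta\}$, we have $c_0<0<c_1$. Summing over
the $n$ variations of that lemma and using Lemma~\ref{asym}(i), we get
\[
 0\le-2\vartheta+2\eps n\,(2\eta/c_*)^2 .
\]
This is false for small $\eps$.
\end{proof}

\begin{thm}\label{causal}
On the horizon of a static black brane, the class $[k_i\,dx^i]$ is admissible for
every $k\in\R^n$ with $|k|<2\pi T$.
\end{thm}
\begin{proof}
Write $k_i\,dx^i=-2\pi Tt\,\xi$ with $0\le t<1$, and choose $t<t_0<t_1<1$. Let
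$\beta_0$ be the restriction of this form to $M$. By the Krein--Rutman theorem, see
\cite[Lemma~4.1]{AMS}, the operator
\[
 \varphi\mapsto-\Delta\varphi-2\langle\beta_0,d\varphi\rangle
 +(q-\Div\beta_0-|\beta_0|^2)\varphi
\]
on $(M,g)$ has a real eigenvalue $\lambda$ with a smooth eigenfunction $\varphi>0$.
The form $\beta=\beta_0+d\log\varphi$ satisfies
\[
 q-\Div\beta-|\beta|^2=\lambda .
\]
In view of \eqref{q}, it remains to show that $\lambda\ge0$.

Assume $\lambda<0$. Extend $\beta$ to a collar of $M$, independently of $r$. On the
collar there is a function $G$ with $dG=-\beta/(2\pi T)-t\xi$. By
Lemma~\ref{asym}(ii) we can fix $\delta$ so small that $\Theta<0$ on $S_\delta$ for
$c>0$, and that $|\beta|_{\tilde g}<2\pi T$ on $\{0<r\le\delta\}$. We minimize
\[
 \cI(\gamma)=L(\gamma)-t\int_\gamma\xi+G(\gamma(0))
\]
over all paths from $S_\delta$ to $S$.

By Lemma~\ref{delay}, the part of a path after its first arrival at $S$ contributes
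at least $1-t/t_0$ times its length. We may therefore discard it. Next we prepend an
arc of bounded length from $S$ to $\gamma(0)$ and apply the same lemma. This gives
$\cI(\gamma)\ge(1-t/t_0)L(\gamma)-C$. Hence there is a minimizer. It is a geodesic
that meets $S$ only at its end point. Lemma~\ref{second} applies to it with
$dF_0=-\beta/(2\pi T)$ on $S_\delta$ and $dF_1=t\xi$ on $S$, and $c_1>0$.

We also have $c_0>0$. Otherwise the minimizer would begin with an arc $\gamma'$ in
$\{r\le\delta\}$ that returns to $S_\delta$. Removing $\gamma'$ would lower $\cI$ by
$L(\gamma')+(2\pi T)^{-1}\int_{\gamma'}\beta>0$. Thus $\Theta_0<0<\Theta_1$, and one
of the variations in Lemma~\ref{second} decreases $\cI$. This contradiction
completes the proof.
\end{proof}

\section{A conductance estimate on three-manifolds}\label{s_stokes}
In this section $(M,g)$ is any closed, connected, oriented three-manifold that
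contains no nonseparating embedded sphere. The torus is an example. We are given a
constant $\Lambda>0$, a smooth function $\mu$ and a tensor field $B$ with
$0\le B\le2\mu g$. For $\alpha\in H^1(M;\R)$ we use the norm
\[
 \|\alpha\|=\inf_{\omega\in\alpha}\Big(\int_M|\omega|^{3/2}\Big)^{2/3}
\]
and the Thurston seminorm $\|\alpha\|_{\rm Th}$ \cite{Thurston}. The latter vanishes
on the torus. For an integral class it is at most $-\chi(\Sigma)$ for any dual
embedded surface $\Sigma$ without sphere components.

If $\beta$ satisfies \eqref{adm} and $\varphi>0$ is smooth, then an integration by
parts, as in \cite{GS}, gives
\begin{equation}\label{admint}
 \int_M\big(2|\nabla\varphi|^2+(R+\Lambda-\mu)\varphi^2\big)
 \ \ge\ 2\int_M\varphi^2\,|\beta-d\log\varphi|^2 .
\end{equation}
This step is valid in any dimension.

We now construct the trial velocity. Let $\alpha\ne0$ be integral and $\eps>0$. The
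strictly convex functional $\int_M(\eps^2+|\omega|^2)^{3/4}$ has a minimizer among
the closed $L^{3/2}$ forms in $\alpha$. We write it as $du$ with
$u:M\to\R/\mathbb Z$, and put $w=|\nabla u|$. The Euler--Lagrange equation says that
\begin{equation}\label{trial}
 v=(\eps^2+w^2)^{-1/4}\,\nabla u
\end{equation}
is divergence free. Solutions of this regularized $p$-Laplace equation have
H\"older continuous gradient \cite{Tolksdorf}. The equation is then uniformly
elliptic, and $u$ is smooth by Schauder theory. On $M_*=\{w>0\}$,
Lemma~\ref{level} applies with
\begin{equation}\label{sigma}
 \psi^2=\sigma w,\qquad\theta=1-\tfrac12\sigma^2,\qquad
 \sigma:=w\,(\eps^2+w^2)^{-1/2}\in(0,1).
\end{equation}

\begin{lem}\label{GB}
The functions $w|A|^2$ and $w|X|^2$ are integrable on $M_*$, and
\[
 \int_{M_*}w\big(|A|^2+2|X|^2+(2\theta^{-1}-1)H^2+R\big)\le-4\pi\|\alpha\|_{\rm Th}.
\]
\end{lem}
\begin{proof}
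Let $h$ be smooth and nondecreasing, with $h=0$ near $0$ and $h=1$ on $[1,\infty)$.
For $\delta>0$ the field $h(w/\delta)Y$ is smooth on $M$. By \eqref{gradw},
\[
 \int_{M_*}h(w/\delta)\Div Y=-\frac1\delta\int_{M_*}h'(w/\delta)\,Y\cdot\nabla w\le0 .
\]
In \eqref{divY} the Ricci term is bounded and the other terms are nonnegative. We
let $\delta\to0$ and obtain from Fatou's lemma
\begin{equation}\label{fatou}
 \int_{M_*}w\big(|A|^2+|X|^2+(\theta^{-1}-1)H^2+\Ric(\nu,\nu)\big)\le0 .
\end{equation}
This proves the integrability statement. By \eqref{gauss}, $wK$ is integrable too.

By Sard's theorem almost every level set $\Sigma_y=u^{-1}(y)$ is a closed surface in
$M_*$, dual to $\alpha$. The divergence free field $v$ has positive flux through each
of its components. No component separates $M$, and so none is a sphere. The coarea
formula and the Gauss--Bonnet theorem give
\[
 \int_{M_*}wK=2\pi\int_0^1\chi(\Sigma_y)\,dy\le-2\pi\|\alpha\|_{\rm Th}.
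\]
It remains to multiply \eqref{fatou} by two and insert \eqref{gauss}.
\end{proof}

\begin{lem}\label{diss}
Let $[\beta_1],[\beta_2]$ be admissible classes and
$b=\big|\int_M\alpha\wedge\beta_1\wedge\beta_2\big|$. The field \eqref{trial} satisfies
\[
 \tfrac12a(v)+4\pi\|\alpha\|_{\rm Th}+2b\le\Lambda\int_Mw .
\]
\end{lem}
\begin{proof}
Take representatives $\beta_j$ satisfying \eqref{adm}. Let
$\varphi=(w^2+\delta^2)^{1/4}$ and $\beta_j'=\beta_j-d\log\varphi$. The gradient of
$\varphi$ vanishes outside $M_*$, and $|\nabla\varphi|^2\le|\nabla w|^2/(4w)$ on $M_*$.
The mean of the two right-hand sides of \eqref{admint} is
\[
 \int_M\varphi^2\big(|\beta_1'|^2+|\beta_2'|^2\big)\ge2\int_Mw\,|\beta_1'||\beta_2'|
 \ge2\Big|\int_Mdu\wedge\beta_1'\wedge\beta_2'\Big|=2b .
\]
Using \eqref{gradw} and letting $\delta\to0$, we find
\[
 2b\le\int_{M_*}w\big(\tfrac12|X|^2+\tfrac12\theta^{-2}H^2+R+\Lambda-\mu\big).
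\]
We eliminate $R$ with Lemma~\ref{GB}. The result is
\begin{equation}\label{combined}
 \int_{M_*}w\big(|A|^2+C_\theta H^2+\tfrac32|X|^2+\mu\big)
 +4\pi\|\alpha\|_{\rm Th}+2b\le\Lambda\int_Mw,
\end{equation}
where $C_\theta=1-\frac12(2-\theta^{-1})^2$.

We compare the integrand with \eqref{strain}. From \eqref{sigma} we have
$2-\theta^{-1}=(1-\sigma^2)/\theta$ and $\theta^2\ge1-\sigma^2$. Hence
\[
 C_\theta\ge\tfrac12(1+\sigma^2)\ge\sigma .
\]
Since $1+\theta\le2$, we also have
\[
 \tfrac12\sigma(1+\theta)^2\le\sigma(1+\theta)=2\sigma-\tfrac12\sigma^3\le\tfrac32 .
\]
Therefore $|E(v)|^2\le w(|A|^2+C_\theta H^2+\frac32|X|^2)$ on $M_*$. Furthermore
$\frac12B(v,v)\le\mu|v|^2\le\mu w$. On $M\setminus M_*$ the field $v$ vanishes, and
so $\nabla v=0$ almost everywhere on this set. The first integral in
\eqref{combined} is thus at least $\frac12a(v)$.
\end{proof}

\begin{thm}\label{stokes}
Let $[\beta_1],[\beta_2]$ be admissible classes and $0\neq\alpha\in H^1(M;\R)$. Put
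\[
 m(\alpha)=4\pi\|\alpha\|_{\rm Th}+2\Big|\int_M\alpha\wedge\beta_1\wedge\beta_2\Big| .
\]
Then
\begin{equation}\label{est}
 \frac{\|\alpha\|^3}{2\,\cK(\alpha)}+m(\alpha)\le\Lambda\,|M|^{1/3}\|\alpha\| ,
\end{equation}
and consequently
\begin{equation}\label{est2}
 \cK(\alpha)\ge\frac{27\,m(\alpha)^2}{8\,\Lambda^3|M|}.
\end{equation}
\end{thm}
\begin{proof}
Let $\alpha$ first be integral. By the minimality of $du$,
\[
 \|\alpha\|^{3/2}\le\int_M(\eps^2+w^2)^{3/4}\le\|\alpha\|^{3/2}+\eps^{3/2}|M| .
\]
Pointwise we have $du(v)\ge(\eps^2+w^2)^{3/4}-\eps^{3/2}$ and $|v|^2\le w$. H\"older's
inequality gives $\int_Mw\le|M|^{1/3}\|\alpha\|+o(1)$ as $\eps\to0$. With
Lemma~\ref{diss} we obtain a sequence of smooth divergence free fields such that
\begin{equation}\label{seq}
\begin{gathered}
 \int_M\alpha(v)\ge\|\alpha\|^{3/2}-o(1),\qquad
 \int_M|v|^2\le|M|^{1/3}\|\alpha\|+o(1),\\
 \tfrac12a(v)+m(\alpha)\le\Lambda|M|^{1/3}\|\alpha\|+o(1).
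\end{gathered}
\end{equation}
These relations are preserved under $(\alpha,v)\mapsto(t\alpha,\sqrt t\,v)$ for
$t>0$, so such a sequence exists for every rational class. For a real class take
rational classes $\alpha_j\to\alpha$ and a diagonal sequence $v_j$. The harmonic
representatives of $\alpha-\alpha_j$ tend to zero and the $v_j$ are bounded in $L^2$.
Hence $\int_M(\alpha-\alpha_j)(v_j)\to0$, and \eqref{seq} holds for $\alpha$ as well.

Now \eqref{est} follows from \eqref{seq} and \eqref{K}. With $y=|M|^{1/3}\|\alpha\|$ it
reads
\[
 \frac1{2|M|\,\cK(\alpha)}\le\frac{\Lambda}{y^2}-\frac{m(\alpha)}{y^3}.
\]
If $m(\alpha)>0$, the maximum of the right-hand side over $y>0$ is
$4\Lambda^3/(27m(\alpha)^2)$. This proves \eqref{est2}.
\end{proof}

\begin{rem}\label{stable}
Suppose only that the zero class is admissible. On a horizon this follows from
ordinary stability and \eqref{q}, whatever the boundary metric is. Then \eqref{est}
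and H\"older's inequality give
\[
 \cK(\alpha)\ge\frac1{2\Lambda|M|}\Big(\inf_{\omega\in\alpha}\int_M|\omega|\Big)^2 .
\]
For integral $\alpha$, the coarea formula shows that the infimum is at least the
least area of a dual surface. At bounded volume the conductance can therefore be
small only if $M$ has a small cross-section.
\end{rem}

\begin{rem}
The topological hypothesis cannot be dropped. On the standard product
$S^1\times S^2$ take $\mu=R=2$ and $B=4g$. Then $\cK$ is finite, and the zero class is
admissible for every $\Lambda>0$. So \eqref{est} fails for small $\Lambda$.
\end{rem}

\section{Lower bounds for the thermal conductivity}\label{s_bounds}
For $n=3$ the planar Schwarzschild--anti-de Sitter brane has $V\equiv-12$ and entropy
density $s_0=4\pi^4T^3$.

\begin{thm}\label{main}
For every static black brane with $n=3$ and every direction $\zeta$,
\begin{equation}\label{bound}
 \kappa(\zeta)\ \ge\ \frac{24^3\,\pi^7\,T^5}{\Lambda^3\,s}
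 \ =\ \Big(\frac{12}{\Lambda}\Big)^3\frac{s_0^2}{2\pi Ts}.
\end{equation}
\end{thm}
\begin{proof}
Complete $\zeta$ to a Euclidean orthonormal basis $\zeta,\xi^{(1)},\xi^{(2)}$ of
constant one-forms. For $0<k<2\pi T$ the classes $[k\xi^{(1)}]$ and $[k\xi^{(2)}]$ are
admissible by Theorem~\ref{causal}. The horizon is a torus and \eqref{B} holds, so
Theorem~\ref{stokes} applies with $m([\zeta])=2k^2|\TT|$. Letting $k\to2\pi T$ in
\eqref{est2} and using \eqref{entropy}, we get
\[
 \cK([\zeta])\ge\frac{27\,(2\pi T)^4|\TT|^2}{2\Lambda^3|M|}
 =\frac{864\,\pi^5T^4}{\Lambda^3s}\,|\TT| .
\]
Lemma~\ref{thomson} now gives \eqref{bound}, since $16\cdot864=24^3$.
\end{proof}

\begin{rem}\label{sharp}
Neither the constant in \eqref{bound} nor the factor $1/s$ can be improved on the
basis of the horizon constraints in Theorem~\ref{causal} alone. To see this, take
\[
 g=\ell_1^2(dx^1)^2+\ell^2\big((dx^2)^2+(dx^3)^2\big),\qquad
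 \ell^2=12\pi^2T^2/\Lambda,\quad\ell_1\ge\ell,
\]
with $\rho=0$ and $d\phi=(2\Lambda/3)^{1/2}\ell_1\,dx^1$. Such a linear scalar field is
used in \cite{AW}. It is covered by our proofs, in which only $d\phi$ occurs. Here
$\mu=\Lambda/3$, and $k_i\,dx^i$ satisfies \eqref{adm} for all $|k|\le2\pi T$. For
$\zeta=dx^1$ the system \eqref{system} has a constant solution, and
\[
 \kappa(\zeta)=\frac{24\pi^2T\ell^2}{\Lambda\ell_1},\qquad s=4\pi\ell_1\ell^2 .
\]
Equality holds in \eqref{bound} for every $\ell_1\ge\ell$, and hence also in
\eqref{est} and \eqref{est2}. We do not claim that these data extend to a brane
satisfying (B2).
\end{rem}

We finally return to $n=2$. In \cite{GLS} isotropy is used in the form that $g$ is
conformal to the flat metric of $\TT$, after a diffeomorphism homotopic to the
identity. Under the same assumption the second bound in \eqref{known} improves at
every positive temperature.

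\begin{thm}
For every static black brane with $n=2$ that is isotropic in this sense,
\[
 \frac{8\pi^2T}{\kappa(\zeta)}\ \le\ \Lambda-\frac{32\pi^3T^2}{s}.
\]
\end{thm}
\begin{proof}
As in \cite{GLS}, let $v$ be the harmonic representative of $[\zeta]$, and put
$w=|v|$. By conformal invariance $w>0$ and $\int_M\zeta(v)=\int_Mw^2=|\TT|$. The tensor
$\nabla v=E(v)$ is symmetric and trace free, so $|E(v)|^2=2|\nabla w|^2$. Bochner's
formula gives $\int_MRw^2=-2\int_M|E(v)|^2$. Take $k\perp\zeta$ with $|k|<2\pi T$ and the
form $\beta\in[k_i\,dx^i]$ provided by Theorem~\ref{causal}. Then \eqref{admint} with
$\varphi=w$ yields
\[
 \Lambda|\TT|-\tfrac12a(v)\ge2\int_Mw^2|\beta-d\log w|^2
 \ge\frac2{|M|}\Big(\int_M\zeta\wedge\beta\Big)^2=\frac{8\pi|k|^2}{s}\,|\TT| .
\]
By Lemma~\ref{thomson} we have $\frac12a(v)\ge8\pi^2T|\TT|/\kappa(\zeta)$. It remains to
let $|k|\to2\pi T$.
\end{proof}

\section{Conclusions and outlook}
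We have bounded the thermal conductivity of static black branes in three space
dimensions from below, in terms of the temperature, the entropy density and the
lower bound of the potential. At fixed temperature and bounded entropy density, no
choice of scalar sources or chemical potential can make such a brane a thermal
insulator in any direction. The bound is independent of the periods, so it persists
in the limit of large volume.

Two questions are not answered here. For $n=3$ and isotropic disorder we do not know
whether there is a bound of order $T^2$ that does not involve $s$, as there is one of
order $T$ for $n=2$. For $n\ge4$, Theorem~\ref{causal} remains valid, but
Lemma~\ref{GB} relies on the level sets being surfaces, and a substitute for it is
needed.

\section{Appendix}
We prove Lemma~\ref{second}. The variation fields are parallel fields multiplied by
the weight $z$, as is usual in comparison geometry under condition \eqref{nec}, cf.\
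\cite{Wylie}.

Let $\gamma$ be parametrized on $[0,\ell]$, and let $e_1,\dots,e_n$ be a parallel
orthonormal frame of $\dot\gamma^\perp$. Choose functions $h_i$ on $[0,\ell]$ with
$h_i=-z\langle e_i,N\rangle/c$ at both ends, and set
\[
 W_i=z\,e_i+h_i\,\dot\gamma .
\]
Then $W_i$ is tangent to $S_0$ and $S_1$. We take a variation with variation field
$W_i$ whose two end curves are geodesics of $S_0$ and $S_1$. The first variation of
length is $h_i(\ell)-h_i(0)$, which gives the bound on $\delta_iL$.

Each end curve has acceleration $-\mathrm{II}(W_i,W_i)N$, and the second derivative of
$F$ along it is $\nabla_S^2F(W_i,W_i)$. The second variation formula for length yields
\begin{equation}\label{sv}
 \delta_i^2\cI=\int_0^\ell\big(\dot z^2-z^2\,\widetilde{\sec}(e_i,\dot\gamma)\big)
 -\big[Q(W_i,W_i)\big]_0^\ell ,
\end{equation}
where $\widetilde{\sec}$ is the sectional curvature of $\tilde g$. By \eqref{nec}, the
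sum of the integrals in \eqref{sv} is
\[
 \int_0^\ell\big(n\dot z^2-z^2\,\widetilde{\Ric}(\dot\gamma,\dot\gamma)\big)
 \le n\int_0^\ell(\dot z^2+z\ddot z)=n\,[z\dot z]_0^\ell .
\]
At either end let $\Pi$ be the projection onto the tangent space of the hypersurface
along $\dot\gamma$. Then $W_i=z\,\Pi e_i$, $\Pi\dot\gamma=0$ and $\Pi N=-\tau/c$. We
compute the trace of $Q(\Pi\,\cdot,\Pi\,\cdot)$ once in the basis
$e_1,\dots,e_n,\dot\gamma$ and once in an orthonormal basis containing $N$. This gives
\[
 \sum_{i=1}^nQ(W_i,W_i)=z^2\big(\tr Q+c^{-2}Q(\tau,\tau)\big).
\]
Since $\dot z=dz(\tau+cN)$ at the ends, summing \eqref{sv} over $i$ and comparing with
\eqref{Theta} shows that $\sum_i\delta_i^2\cI\le\Theta_0-\Theta_1$. \qed

\end{document}
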